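\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\tin}{\mathrm{tree}\text{-}\alpha}
\newcommand{\OO}{\mathcal{O}}

\title{Excluding $K_{2,q}$ as an Induced Minor. Optimal Tree-Independence Number and Faster Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph contains $K_{2,q}$ as an induced minor exactly when one of its minimal separators contains $q$ pairwise nonadjacent vertices.
Bousquet, Dallard, Dumas, Hilaire, Milani\v{c}, Perez, and Trotignon proved that this can be tested in polynomial time for each fixed $q$, and in time $\OO(n^{13}(n+m))$ for $q=3$.

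We show that $K_{2,3}$ can be detected in time $\OO(n^2m)$, and also in time $\OO(n^{\omega+1}\log n)$, where $\omega$ is the exponent of matrix multiplication. The problem is at least as hard as detecting a triangle.
For general $q$, we give an algorithm running in time $2^{\OO(q\log q)}n^{4q}$. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor.
This algorithm rests on a structural result: $K_{2,q}$-induced-minor-free graphs have tree-independence number at most $q-1$. This improves the known bound $2q-2$ and is best possible for every $q\ge2$.
Finally, we disprove a conjecture of Bousquet et al.\ on the minimal separators of $K_{2,3}$-induced-minor-free graphs.
\end{abstract}

\section{Introduction}

Many graph classes are preserved by vertex deletions and edge contractions, and can therefore be described by forbidden \emph{induced minors}.
Such a description does not by itself give a recognition algorithm.
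Fellows, Kratochv\'il, Middendorf, and Pfeiffer~\cite{FKMP} found a fixed graph $H$ whose detection as an induced minor is \textsf{NP}-complete, and Korhonen and Lokshtanov~\cite{KL} found a tree with this property.
On the positive side, Eagling-Vose, Martin, Paulusma, and Trotignon~\cite{EMPT} recently completed the proof that the problem is polynomial whenever $H$ has at most five vertices.

The graphs $K_{2,q}$ have a special place in this theory.
By an observation of Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, excluding $K_{2,q}$ amounts to requiring that all minimal separators have independence number less than $q$.
For $q=2$ this defines the chordal graphs, and larger values of $q$ give a hierarchy above them.
The same authors proved that $K_{2,q}$-induced-minor-free graphs have tree-independence number at most $2q-2$, by covering each bag of a suitable tree decomposition with two minimal separators.

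Bousquet et al.~\cite[Corollary~5.4]{BDD} showed that every class of the hierarchy can be recognized in polynomial time.
They give no exponent: their proof invokes a metatheorem of Lima et al.~\cite{LMM}, whose exponent comes from a Ramsey number.
Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski~\cite{LPR} have since made that exponent linear in the tree-independence number. Their constant depends on the formula and on the treewidth of the sought subgraph, and for our problem both grow with $q$.
For $q=3$, a shortest path detector runs in time $\OO(n^{13}(n+m))$~\cite[Theorem~6.10]{BDD}; see also~\cite{IWOCA}.
We know of no faster algorithm for this case, which is also the first step in the recent recognition of graphs with bisimplicial separators by Chudnovsky and Maier~\cite{CM}.

\subsubsection*{Results and organization of the paper}

In Section~\ref{sec:tin}, we show that every graph has a tree decomposition in which each independent set of size at least two that lies in a bag also lies in a single minimal separator.
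Hence $K_{2,q}$-induced-minor-free graphs have tree-independence number at most $q-1$, and this bound is attained (Corollary~\ref{cor:tin}).

In Section~\ref{sec:q}, we prove that a smallest model of $K_{2,q}$ meets each bag of this decomposition in at most $4q-2$ vertices.
This yields an algorithm running in time $2^{\OO(q\log q)}n^{4q}$ (Theorem~\ref{thm:q}), whereas time $f(q)n^{o(q)}$ would contradict the Exponential Time Hypothesis.

In Section~\ref{sec:three}, we detect $K_{2,3}$ in time $\OO(n^2m)$, and in time $\OO(n^{\omega+1}\log n)$ (Theorem~\ref{thm:three}).
In terms of $n$ alone, the exponent drops from $15$ to less than $3.38$.
We start from the list of unavoidable induced subgraphs of~\cite{BDD}, but replace the shortest path detector with a test on the clique cutset decomposition of the non-neighborhood of each vertex.

In Section~\ref{sec:conj}, we give a counterexample to~\cite[Conjecture~6.11]{BDD}.

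We do not determine the exact exponent for any $q\ge3$.
For $q=3$, a factor of $n\log n$ remains between our algorithm and the $\OO(n^\omega)$ bound for triangle detection.

\section{Preliminaries}

\subsection{Definitions and notations}

Graphs are finite and simple, and the input graph $G$ has $n$ vertices and $m$ edges.
Since $K_{2,q}$ is connected, we assume in all running times that $G$ is connected.
We fix a constant $\omega>2$ such that $n\times n$ matrices can be multiplied in time $\OO(n^\omega)$; one may take $\omega<2.372$~\cite{ADV}.

We identify a set of vertices with the subgraph it induces. Connected sets are nonempty, and cliques may be empty.
For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.
Two sets are \emph{complete} (respectively \emph{anticomplete}) to each other if they are disjoint and all (respectively none) of the edges between them are present.
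A \emph{hole} is an induced cycle on at least four vertices.
A set $S$ is a \emph{minimal separator} if $G\setminus S$ has two distinct components $C,C'$ with $N(C)=N(C')=S$.

An \emph{adhesion} of a tree decomposition $(T,\beta)$ is the intersection of the bags of two adjacent nodes.
The \emph{tree-independence number} $\tin(G)$ is the least $k$ such that $G$ has a tree decomposition in which no bag contains an independent set of size $k+1$.

A \emph{$q$-model} is a triple $(A,B,I)$, where $A$ and $B$ are anticomplete connected sets and $I\subseteq N(A)\cap N(B)$ is an independent set of size $q$.

\begin{lemma}[{\cite[Lemma~3.2]{DMS}}]\label{lem:model}
For a graph $G$ and an integer $q\ge1$, the following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item $G$ contains $K_{2,q}$ as an induced minor.
\item Some minimal separator of $G$ contains an independent set of size $q$.
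\item $G$ has a $q$-model.
\end{enumerate}
\end{lemma}

The cited lemma is the equivalence of (a) and (b). The implications from (b) to (c) and from (c) to (a) are immediate.

\subsection{Atoms}

An \emph{atom} of a graph is an inclusion-maximal set $W$ of vertices such that $W\setminus K$ is connected or empty for every clique $K$.
Every hole is contained in an atom.
The decomposition into atoms is due to Tarjan~\cite{Tar} and Leimer~\cite{Lei}.
We use it in the following form, where the second time bound relies on the minimal triangulation algorithm of Heggernes, Telle, and Villanger~\cite{HTV}.

\begin{theorem}[\cite{BPS,BS}]\label{thm:atoms}
A graph has at most $n$ atoms. It has a tree decomposition, called an \emph{atom tree}, whose bags are its atoms, each appearing once, and whose adhesions are cliques.
An atom tree can be computed in time $\OO(n(n+m))$, and in time $\OO(n^\omega\log n)$.
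\end{theorem}

For a disconnected graph, the atom trees of the components are joined by edges with empty adhesions.
Root an atom tree arbitrarily, and let $W(y)$ be the atom closest to the root that contains the vertex $y$.
We need two consequences of the theorem.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $W$ is an atom and $Z$ is a component of the graph minus $W$, then $N(Z)$ is a clique.
Indeed, $Z$ lies in a single branch of the tree at $W$, so $N(Z)$ is contained in an adhesion.
\item\label{A2} If an atom $W$ contains nonadjacent vertices $y$ and $z$, then $W=W(y)$ or $W=W(z)$.
Otherwise both would lie in the adhesion between $W$ and its parent.
\end{enumerate}

\section{Minimal separators and tree-independence number}\label{sec:tin}

We build a tree decomposition from the root down.
Each bag will be covered by an adhesion and a minimal separator, as in the work of Bouchitt\'e and Todinca~\cite{BT} used in~\cite{DMS}.
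The new point is that the two sets can be chosen so that their differences are complete to each other.
We achieve this by maximizing a component of a non-neighborhood, a device familiar from proofs of Dirac's theorem on simplicial vertices.

Call a connected set $D$ \emph{admissible} if any two vertices of $N(D)$ are joined by a path with no internal vertex in $N[D]$.

\begin{lemma}\label{lem:step}
Let $D$ be an admissible set in a connected graph $G$, and let $S=N(D)$.
One can find in time $\OO(nm)$ a nonempty set $X\subseteq D$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item every independent subset of $S\cup X$ of size at least two is contained in $S$ or in a minimal separator of $G$;
\item every component of $D\setminus X$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $S$ is complete to $D$, which includes the case $S=\emptyset$. Let $X$ consist of any one vertex of $D$.
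Every nonadjacent pair of $S\cup X$ lies in $S$, which gives (i).
It also gives (ii), because every component $D'$ of $D\setminus X$ satisfies $N(D')\subseteq S\cup X$ and $N[D']\subseteq N[D]$.

Otherwise, choose $x\in S$ and a component $C$ of $D\setminus N(x)$ so that $|C|$ is maximum over all such pairs. This takes one graph search for each $x$.
Set $S'=N(C)$ and $X=S'\cap D$.
Since $x$ has a neighbor in $D$, we have $C\neq D$, and so $X\ne\emptyset$.
Note that $x\in S\setminus S'$ and $S'\subseteq S\cup X$. We claim that
\begin{equation}\label{eq:complete}
S\setminus S'\text{ is complete to }X.
\end{equation}
Indeed, if $x'\in S\setminus S'$ is nonadjacent to $a\in X$, then $C\cup\{a\}$ is a connected subset of $D\setminus N(x')$, contrary to the choice of $C$.

Let $C'$ be the component of $G\setminus S'$ containing $x$; it differs from $C$.
By~\eqref{eq:complete}, every vertex of $X$ is adjacent to $x$.
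By admissibility, every vertex of $S'\cap S$ is joined to $x$ by a path with no internal vertex in $S'$.
Hence $N(C')=S'$, and $S'$ is a minimal separator.
By~\eqref{eq:complete}, an independent subset of $S\cup X$ that meets $X$ is contained in $S'$. This proves (i).

For (ii), let $D'$ be a component of $D\setminus X$, and let $u,w$ be nonadjacent vertices of $N(D')\subseteq S\cup X$.
If both lie in $S$, the admissibility of $D$ provides the required path.
Otherwise, both lie in $S'$.
Note that $C$ is itself a component of $D\setminus X$.
If $D'\ne C$, then $C$ is disjoint from $N[D']$, and we join $u$ to $w$ through $C$.
If $D'=C$, then $C'$ is disjoint from $N[D']$, and we join them through $C'$.
\end{proof}

\begin{theorem}\label{thm:dec}
Every connected graph $G$ has a tree decomposition with at most $n$ nodes in which every independent set of size at least two contained in a bag is contained in a minimal separator of $G$.
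It can be computed in time $\OO(n^2m)$.
\end{theorem}

\begin{proof}
Start with the admissible set $V(G)$.
Given an admissible set $D$, apply Lemma~\ref{lem:step} and create a node with bag $N(D)\cup X$. Obtain its children by recursing on the components of $D\setminus X$.

By induction on $|D|$, this produces a tree decomposition of $G[N[D]]$ whose root bag contains $N(D)$.
The sets $X$ partition $V(G)$, so there are at most $n$ nodes, and the time bound follows.
The set $N(D)$ is empty at the root, and is contained in the parent bag at every other node.
The statement on independent sets thus follows from (i), by induction on the depth.
\end{proof}

\begin{corollary}\label{cor:tin}
For every $q\ge2$, the maximum tree-independence number of a $K_{2,q}$-induced-minor-free graph is exactly $q-1$.
\end{corollary}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:model} and Theorem~\ref{thm:dec}, applied to each component.
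The graph $K_{q-1,q-1}$ has no independent set of size $q$, and hence no $q$-model.
In any tree decomposition, some bag contains the closed neighborhood of a vertex, so $\tin(K_{q-1,q-1})\ge q-1$.
\end{proof}

\section{Detecting \texorpdfstring{$K_{2,q}$}{K2,q}}\label{sec:q}

\subsection{Smallest models are close to unions of paths}

A model may contain a clique of size $q$, and a bag may have independence number $q-1$.
Multiplying these quantities would give a quadratic bound on the intersection of a model with a bag. The next lemma lets us add them instead.
Its proof builds a branch set one shortest path at a time, as in~\cite[Lemma~4.1]{BDD}.

\begin{lemma}\label{lem:paths}
Let $(A,B,I)$ be a $q$-model with $|A|+|B|$ minimum.
Then $A\cup B\cup I$ can be turned into a disjoint union of paths by deleting at most $2q$ vertices.
\end{lemma}

\begin{proof}
Let $I_A$ be the set of vertices of $I$ with exactly one neighbor in $A$.
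We claim that no connected proper subset $A'$ of $A$ contains a neighbor of every vertex of $I_A$.
To see this, extend a spanning tree of $A'$ to a spanning tree of $A$. The latter has a leaf $a\notin A'$.
Since $A\setminus\{a\}$ is connected, minimality implies that $a$ is the only neighbor in $A$ of some $x\in I$.
Then $x\in I_A$, and $x$ has no neighbor in $A'$. This proves the claim.
In particular $I_A\neq\emptyset$, since $I_A=I$ when $|A|=1$.

Process the vertices $x\in I_A$ in any order. Denote by $a_x$ the neighbor of $x$ in $A$, and define a path $P_x$ as follows.
For the first vertex, $P_x$ consists of $a_x$ alone.
For a later vertex, let $A'$ be the union of the earlier paths.
If $a_x\in A'$, then $P_x$ is empty. Otherwise, $P_x$ is a shortest path in $A$ from $N(A')$ to $a_x$.
Such a path is induced and disjoint from $A'$, and only its first vertex has a neighbor in $A'$.
The union of the paths is connected, so by the claim it equals $A$.
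Set $P_x=\emptyset$ for $x\in I\setminus I_A$, and define paths $Q_x$ partitioning $B$ in the same way.

For each $x\in I$, delete the first vertex of $P_x$ and the first vertex of $Q_x$, when they exist. If one of the two paths is empty, delete $x$ as well.
This removes at most two vertices for each $x$.
What remains of the paths $P_x$ and $Q_x$ is a family of pairwise anticomplete induced paths.
A surviving vertex $x\in I$ has only two neighbors in $A\cup B\cup I$, namely the last vertices of $P_x$ and $Q_x$.
The remaining graph is therefore a disjoint union of paths.
\end{proof}

\subsection{Deciding if \texorpdfstring{$K_{2,q}$}{K2,q} is an induced minor}

\begin{theorem}\label{thm:q}
Given a graph $G$ and an integer $q\ge2$, one can decide in time $2^{\OO(q\log q)}n^{4q}$ whether $G$ contains $K_{2,q}$ as an induced minor.
\end{theorem}

\begin{proof}
Compute the decomposition of Theorem~\ref{thm:dec}, and search each bag by brute force for an independent set of size $q$.
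If one is found, the answer is positive by Lemma~\ref{lem:model}.
Otherwise, an induced disjoint union of paths, being bipartite, has at most $2(q-1)$ vertices in each bag.
By Lemma~\ref{lem:paths}, if $G$ has a $q$-model, then it has one with at most $b=4q-2$ vertices in each bag.

We look for such a model by standard dynamic programming (see~\cite[Chapter~7]{CFK}).
Convert the decomposition into a nice one $(T,\beta)$ with $\OO(n^2)$ nodes, whose bags are subsets of the original bags and are empty at the root and the leaves.
Let $V_t$ be the union of the bags in the subtree rooted at $t$.
A \emph{partial model} at $t$ is a triple $(A,B,I)$ of disjoint subsets of $V_t$, with at most $b$ vertices in total in each bag of the subtree, such that:
\begin{itemize}[nosep]
\item $A$ is anticomplete to $B$, the set $I$ is independent, and $|I|\le q$;
\item every vertex of $I\setminus\beta(t)$ has a neighbor in $A$ and a neighbor in $B$;
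\item each of $A$ and $B$ either has all its components meeting $\beta(t)$, or is connected and disjoint from $\beta(t)$. In the latter case, we call it \emph{finished}.
\end{itemize}
The \emph{signature} of a partial model records:
\begin{itemize}[nosep]
\item the traces of $A$, $B$, and $I$ on $\beta(t)$;
\item the partition of $(A\cup B)\cap\beta(t)$ according to the components of $A\cup B$;
\item for each vertex of $I\cap\beta(t)$, whether it has a neighbor in $A$, and whether it has one in $B$;
\item the number $|I|$, and which of $A$ and $B$ are finished.
\end{itemize}
There are $2^{\OO(q\log q)}n^b$ possible signatures at each node.

A partial model restricts to partial models at the children, and the signatures that occur at $t$ are obtained from those at its children as follows.
\begin{itemize}
\item \emph{Introducing $v$.} Leave $v$ unused, or add it to $I$ or to an unfinished set among $A$ and $B$, provided that the first condition and the bound $b$ still hold.
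All neighbors of $v$ in $V_t$ lie in $\beta(t)$, so this can be checked, and the signature updated, within the bag.
\item \emph{Forgetting $v$.} If $v\in I$, require that it has neighbors in both $A$ and $B$.
If $v\in A$ is alone in its class of the partition, require that it is the only vertex of $A$ in the bag, and declare $A$ finished. Treat $B$ likewise.
\item \emph{Joining.} Combine two signatures with the same traces, requiring that a set finished on one side is empty on the other.
Merge the partitions and the neighbor information. Add the sizes of $I$, counting the trace once, and discard the result if the sum exceeds $q$.
\end{itemize}
Each node takes time $2^{\OO(q\log q)}n^b$, for a total of $2^{\OO(q\log q)}n^{b+2}$.
A partial model at the root with $|I|=q$ is a $q$-model, and every $q$-model with at most $b$ vertices in each bag is such a partial model.
\end{proof}

The following folklore reduction shows that the exponent must be linear in $q$.

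\begin{proposition}\label{prop:lower}
Let $q\ge3$, and let $G^+$ be obtained from $G$ by adding two nonadjacent vertices complete to $V(G)$.
Then $G^+$ contains $K_{2,q}$ as an induced minor if and only if $G$ has an independent set of size $q$.
\end{proposition}

\begin{proof}
An independent set of size $q$ in $G$ forms a $q$-model with the two new vertices.
Conversely, the set $I$ of a $q$-model in $G^+$ is independent and has at least three vertices, so it lies in $V(G)$.
\end{proof}

Under the Exponential Time Hypothesis, independent sets of size $q$ cannot be detected in time $f(q)n^{o(q)}$ for any computable function $f$~\cite{CHKX}.
The same therefore holds for $K_{2,q}$ as an induced minor.
Applied with $q=3$ to the complement of a graph, the proposition reduces triangle detection to the detection of $K_{2,3}$.

\section{A faster algorithm for the case of \texorpdfstring{$K_{2,3}$}{K2,3}}\label{sec:three}

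We first recall four kinds of graphs. In each definition, there are no edges other than those described.
\begin{itemize}
\item A \emph{theta} consists of three internally disjoint paths of length at least two with the same two endpoints.
\item A \emph{pyramid} consists of a triangle, a further vertex $a$, and three paths from $a$ to the three vertices of the triangle. The paths share only $a$, and at most one has length one.
\item A \emph{long prism} consists of disjoint triangles $a_1a_2a_3$ and $b_1b_2b_3$, and disjoint paths $P_i$ from $a_i$ to $b_i$ for $i=1,2,3$, one of which has an internal vertex.
\item A \emph{broken wheel} consists of a hole $H$ and a vertex $x$ with at least three neighbors in $H$. These neighbors cut $H$ into paths called \emph{sectors}, and at least two sectors are required to have an internal vertex.
\end{itemize}

\begin{theorem}[{\cite[Theorem~6.2]{BDD}}]\label{thm:truemper}
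The graphs with an induced minor $K_{2,3}$ are exactly those with an induced theta, pyramid, long prism, or broken wheel.
\end{theorem}

We do not search for these subgraphs themselves.
We search for two looser structures, each of which certifies an induced minor $K_{2,3}$ and can be found from the non-neighborhood of a single vertex.
For $p\in V(G)$, write $G_p=G\setminus N[p]$.

\subsection{Reducing to apices and clamps}

A vertex $p$ is an \emph{apex} if $G$ has a $3$-model of the form $(\{p\},B,I)$.
Let $F_p$ be the graph on $N(p)$ in which two vertices are adjacent when they are nonadjacent in $G$ and have neighbors in a common component of $G_p$.

\begin{lemma}\label{lem:apex}
If $p$ is an apex, then $F_p$ has a triangle.
If $F_p$ has a triangle, then $G$ contains $K_{2,3}$ as an induced minor.
\end{lemma}

\begin{proof}
If $(\{p\},B,I)$ is a $3$-model, then $B$ lies in one component of $G_p$, so $I$ is a triangle of $F_p$.

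Now let $xyz$ be a triangle of $F_p$, with its edges witnessed by components $C_{xy}$, $C_{yz}$, and $C_{zx}$ of $G_p$.
If one of these contains neighbors of all of $x$, $y$, and $z$, then $p$ is an apex.
Otherwise, the three components are distinct and $x$ has no neighbor in $C_{yz}$.
We then obtain $K_{2,3}$ by taking the branch sets $\{x\}$ and $C_{yz}\cup\{y,z\}$ on one side, and $\{p\}$, $C_{xy}$, and $C_{zx}$ on the other.
\end{proof}

A \emph{clamp at $p$} is a triple $(W,A_0,B_0)$ such that:
\begin{itemize}[nosep]
\item $W$ is an atom of $G_p$;
\item $A_0$ and $B_0$ are anticomplete connected subsets of $V(G)\setminus\{p\}$, both meeting $W$;
\item each of $A_0$ and $B_0$ contains exactly one neighbor of $p$.
\end{itemize}
We always denote these two neighbors by $s\in A_0$ and $t\in B_0$.

\begin{lemma}\label{lem:clamp}
If $G$ has a clamp, then $G$ contains $K_{2,3}$ as an induced minor.
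\end{lemma}

\begin{proof}
Let $(W,A_0,B_0)$ be a clamp at $p$, and let $G'=G[V(G_p)\cup\{s,t\}]$.
Let $B$ be the component of $G'\setminus N_{G'}[A_0]$ containing $B_0$, and let $K=N_{G'}(B)$.
Then $K\subseteq N(A_0)$. Since $s\in A_0$ and $t\in B$, we also have $K\subseteq V(G_p)$.

The set $W\setminus K$ meets both $A_0$ and $B$, and none of its edges leaves $B$, so it is disconnected.
As $W$ is an atom, $K$ contains two nonadjacent vertices $y$ and $z$.
Then $(A_0,B,\{p,y,z\})$ is a $3$-model.
\end{proof}

\begin{lemma}\label{lem:either}
If $G$ contains $K_{2,3}$ as an induced minor, then $G$ has an apex or a clamp.
\end{lemma}

\begin{proof}
Consider an induced subgraph given by Theorem~\ref{thm:truemper}.
In a theta or a pyramid, a common endpoint of the three paths is an apex: take its three neighbors as $I$ and the remaining vertices as $B$.

In a long prism, let $p$ be an internal vertex of, say, $P_3$.
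The hole $P_1\cup P_2$ lies in $G_p$, and hence in an atom $W$ of $G_p$.
Let $A_0$ consist of $a_1$ and the component of $P_3\setminus\{p\}$ containing $a_3$. Let $B_0$ consist of $b_2$ and the other component.
Then $(W,A_0,B_0)$ is a clamp at $p$.

In a broken wheel, let $P$ and $R$ be two sectors with internal vertices.
Suppose that they share an endpoint $b$, and let $b^-$ and $b^+$ be its neighbors in $H$.
Then $(\{b\},\,H\setminus\{b^-,b,b^+\},\,\{b^-,b^+,x\})$ is a $3$-model, so $b$ is an apex.
Otherwise, $P$ and $R$ are disjoint. Let $p$ be an internal vertex of $P$.
The hole $R\cup\{x\}$ lies in an atom $W$ of $G_p$.
Deleting $p$ and the interior of $R$ from $H$ leaves two anticomplete paths $A_0$ and $B_0$, each containing one neighbor of $p$ and one endpoint of $R$.
Again, $(W,A_0,B_0)$ is a clamp at $p$.
\end{proof}

\subsection{Detecting a clamp}

Fix a vertex $p$ and a rooted atom tree of $G_p$.
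For an atom $W$ and a vertex $w\in W$, let $U(W,w)$ be the union of $\{w\}$ and of all components of $G_p\setminus W$ that contain a neighbor of $w$.
This set is connected. By~\ref{A1},
\begin{equation}\label{eq:anti}
U(W,w)\text{ and }U(W,w')\text{ are anticomplete for all distinct nonadjacent }w,w'\in W.
\end{equation}
For $y\in V(G_p)$, define
\[
U_y=U(W(y),y)\qquad\text{and}\qquad U'_y=\bigcup_{w\in W(y)\setminus N[y]}U(W(y),w).
\]
Let $S_y$ be the set of vertices of $N(p)$ with a neighbor in $U_y$ and none in $U'_y$.
Let $T_y$ be the set of those with a neighbor in $U'_y$ and none in $U_y$.

\begin{lemma}\label{lem:test}
If $S_y$ is not complete to $T_y$ for some $y\in V(G_p)$, then there is a clamp at $p$.
The converse holds when $G$ has no apex.
\end{lemma}

\begin{proof}
Let $s\in S_y$ and $t\in T_y$ be nonadjacent.
Choose $w\in W(y)\setminus N[y]$ such that $t$ has a neighbor in $U(W(y),w)$.
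By~\eqref{eq:anti}, the triple $(W(y),\,U_y\cup\{s\},\,U(W(y),w)\cup\{t\})$ is a clamp.

Conversely, suppose that $G$ has no apex, and let $(W,A_0,B_0)$ be a clamp at $p$.
For $r\in\{s,t\}$, let $W_r$ be the set of vertices $w\in W$ such that $r$ has a neighbor in $U(W,w)$.
Let $y$ be the first vertex of $W$ on a path in $A_0$ from $s$ to $W$. Then $y\in W_s\cap A_0$.
Similarly, there is a vertex $z\in W_t\cap B_0$. The vertices $y$ and $z$ are distinct and nonadjacent.

We claim that $W_s$ is a clique.
Let $B$ be the component of $G\setminus N[s]$ containing $B_0$, and let $K=N(B)\cap V(G_p)$.
We have $p\in N(B)\subseteq N(s)$.
Two nonadjacent vertices of $K$, together with $p$, would make $s$ an apex. Hence $K$ is a clique.
It follows that $W\setminus K$ is connected. This set contains $z\in B$ and avoids $N(B)$, so $W\subseteq B\cup K$.

Now let $w\in W_s$. We show that $U(W,w)$ meets $K$.
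This is clear if $w\in K$.
If $w\in B$, then $U(W,w)$ is a connected subset of $V(G_p)$ containing both a vertex of $B$ and a neighbor of $s$, which is not in $B$. So it meets $N(B)\cap V(G_p)=K$.
Two anticomplete sets cannot both meet a clique, so the claim follows from~\eqref{eq:anti}.

By symmetry, $W_t$ is also a clique.
By~\ref{A2} and symmetry, we may assume that $W=W(y)$.
Since $W_s$ is a clique containing $y$, we have $s\in S_y$.
Since $W_t$ contains $z$, and therefore does not contain $y$, we have $t\in T_y$.
Finally, $s$ and $t$ are nonadjacent because $A_0$ is anticomplete to $B_0$.
\end{proof}

Each pair $U_y,U'_y$ can be computed by a graph search. The next lemma computes all of them at once.

\begin{lemma}\label{lem:fast}
Given a rooted atom tree of $G_p$, the sets $U_y$ and $U'_y$ for all $y\in V(G_p)$ can be computed in time $\OO(n^\omega)$.
\end{lemma}

\begin{proof}
Throughout this proof, neighborhoods are taken in $G_p$.
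Let $W$ be an atom, let $w\notin W$, and let $Z$ be the component of $G_p\setminus W$ containing $w$.
Let $W=W_0,W_1,\dots,W_k=W(w)$ be the path in the tree, and write $K_i=W_{i-1}\cap W_i$.
Let $j\ge1$ be the largest index with $K_j\subseteq W$. We claim that $N(Z)=K_j$.

For $i\ge1$, the set $W_i\cap W$ is contained in $K_i$. It is therefore a clique properly contained in $W_i$, and $W_i\setminus W$ is connected.
For $i>j$, the sets $W_{i-1}\setminus W$ and $W_i\setminus W$ share the nonempty set $K_i\setminus W$.
Hence $W_j\setminus W=W_j\setminus K_j$ is contained in $Z$.
Every $u\in K_j$ has a neighbor in $W_j\setminus K_j$, since otherwise deleting the clique $K_j\setminus\{u\}$ would disconnect $W_j$. Thus $K_j\subseteq N(Z)$.
On the other hand, $K_j$ separates $W_j\setminus K_j$ from $W\setminus K_j$, so $N(Z)\subseteq K_j$. This proves the claim.

One matrix product determines which adhesions are contained in which atoms.
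A traversal of the tree from each atom $W$ then identifies the adhesion $N(Z)$ for every $w\notin W$, in total time $\OO(n^2)$.
A second product determines, for each adhesion $K$ and each vertex $y$, whether $K\subseteq N[y]$.

Now take $W=W(y)$.
A vertex $w\notin W$ lies in $U_y$ exactly when $y\in N(Z)$, and in $U'_y$ exactly when $N(Z)\not\subseteq N[y]$.
For $w\in W$, membership is immediate from the definitions.
\end{proof}

\subsection{Deciding if \texorpdfstring{$K_{2,3}$}{K2,3} is an induced minor}

\begin{theorem}\label{thm:three}
One can decide whether a graph contains $K_{2,3}$ as an induced minor in time $\OO(n^2m)$, and also in time $\OO(n^{\omega+1}\log n)$.
\end{theorem}

\begin{proof}
The algorithm performs the following steps for each vertex $p$.
\begin{enumerate}
\item Compute $F_p$. If it has a triangle, answer \textsc{Yes}.
\item Compute a rooted atom tree of $G_p$.
\item For each $y\in V(G_p)$, compute $S_y$ and $T_y$. If they are not complete to each other, answer \textsc{Yes}.
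\end{enumerate}
If no vertex leads to a positive answer, it answers \textsc{No}.

A positive answer is correct by Lemmas~\ref{lem:apex}, \ref{lem:clamp}, and~\ref{lem:test}.
If the answer is negative, then $G$ has no apex by Lemma~\ref{lem:apex}, and hence no clamp by Lemma~\ref{lem:test}.
By Lemma~\ref{lem:either}, this answer is correct too.

For the first time bound, let $d$ be the degree of $p$, and let $M$ be the adjacency matrix between $N(p)$ and the components of $G_p$.
The graph $F_p$ can be read from $MM^{\mathsf T}$, so Step~1 takes time $\OO(n^2d)$ by elementary methods.
Step~2 takes time $\OO(nm)$ by Theorem~\ref{thm:atoms}.
For each $y$, Step~3 takes time $\OO(m)$: find the components of $G_p\setminus W(y)$, compute $S_y$ and $T_y$, and count the edges between these two sets.
Summing over $p$ gives $\OO(n^2m)$.

For the second bound, Step~1 needs two matrix products, and Step~2 takes time $\OO(n^\omega\log n)$.
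In Step~3, apply Lemma~\ref{lem:fast} and multiply the incidence matrices of the sets $U_y$ and $U'_y$ by the adjacency matrix of $G$. This gives all the sets $S_y$ and $T_y$.
One more product counts, for each pair $(s,t)$, the vertices $y$ with $s\in S_y$ and $t\in T_y$. It remains to inspect the nonadjacent pairs.
Each vertex $p$ thus costs $\OO(n^\omega\log n)$.
\end{proof}

\section{Long holes and minimal separators}\label{sec:conj}

Bousquet et al.~\cite[Conjecture~6.11]{BDD} proposed another route to a recognition algorithm.
They conjectured that there are a polynomial $f$ and an integer $\ell$ with the following property: every $K_{2,3}$-induced-minor-free graph with no clique cutset either has at most $f(n)$ minimal separators or has no hole of length at least $\ell$.
This is false.
As in the example following their conjecture, we obtain many minimal separators from two cliques joined by a matching.

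\begin{theorem}
For every $k\ge2$, there is a $K_{2,3}$-induced-minor-free graph on $4k$ vertices that has no clique cutset, a hole of length $2k$, and at least $2^k-2$ minimal separators.
\end{theorem}

\begin{proof}
Take a hole $H=h_0h_1\dots h_{2k-1}$, and write $h_{2k}=h_0$.
Add two cliques $C=\{c_1,\dots,c_k\}$ and $D=\{d_1,\dots,d_k\}$, joined by the edges $c_jd_j$.
Make $C$ complete to $\{h_0,\dots,h_k\}$, and $D$ complete to $\{h_k,\dots,h_{2k}\}$.

After deleting a clique, what remains of $H$ is connected and contains a neighbor of every vertex of $C\cup D$. So there is no clique cutset.
For each nonempty proper subset $J$ of $\{1,\dots,k\}$, consider the set
\[
\{h_0,h_k\}\cup\{c_j: j\notin J\}\cup\{d_j: j\in J\}.
\]
Its deletion leaves two components, and each has the whole set as its neighborhood. This gives $2^k-2$ minimal separators.

Suppose that $(A,B,I)$ is a $3$-model.
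Every vertex of $H$ is complete to $C$ or to $D$, so $I$ has at most one vertex outside $H$.

Assume first that one of $A$ and $B$, say $A$, is contained in $H$.
Then $A$ has at most two neighbors in $H$. Up to symmetry, $I=\{c,h,h'\}$ with $c\in C$, and $A$ is a component of $H\setminus\{h,h'\}$.
Since $I$ is independent, $h$ and $h'$ lie in $\{h_{k+1},\dots,h_{2k-1}\}$.
Since $A$ contains a neighbor of $c$, it is the component containing $h_0$.
But $h_0$ is complete to $C\cup D$, so $B$ is also contained in $H$. The same argument then gives $h_0\in B$, a contradiction.

Hence both $A$ and $B$ meet $C\cup D$.
We may assume that $A$ meets $C$ but not $D$, and that $B$ meets $D$ but not $C$.
Then $B$ avoids $\{h_0,\dots,h_k\}$, so none of $h_1,\dots,h_{k-1}$ has a neighbor in $B$.
Similarly, none of $h_{k+1},\dots,h_{2k-1}$ has a neighbor in $A$.
Thus $I$ consists of $h_0$, $h_k$, and a vertex of $C\cup D$, which contradicts its independence.
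\end{proof}

We conclude with the gap left between Proposition~\ref{prop:lower} and Theorem~\ref{thm:three}.

\begin{question}
Can $K_{2,3}$ be detected as an induced minor in time $n^{\omega+o(1)}$, or at least in time $\OO(n^3)$?
\end{question}

\end{document}
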